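\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rest}{{\restriction}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lh}{\ell g}
\newcommand{\WD}{\mathrm{WDmId}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{Weak diamonds and the cofinality of $2^\chi$}
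\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda=\chi^+$. If $\cf(2^\chi)=\lambda$ and the covering numbers
below $2^\chi$ are small, then the weak diamond holds on every
stationary set avoiding the cofinality $\cf(\chi)$. For all other values
with $2^\chi<2^\lambda$, the weak diamond ideal can be forced to be
generated by any given normal ideal. This is a converse to the
Devlin--Shelah theorem. In particular, even for $\chi$ singular strong
limit, $2^\chi<2^{\chi^+}$ does not imply the weak diamond on the
ordinals of cofinality $\cf(\chi)$.
\end{abstract}

\maketitle

\section{Introduction}

Shelah \cite{Sh:922} proved that if $2^\chi=\chi^+$, then
$\diamondsuit_S$ holds for every stationary $S\subseteq\chi^+$ which is
\emph{non-critical}, meaning that $\cf(\delta)\ne\cf(\chi)$ for
$\delta\in S$. When $2^\chi>\chi^+$ the diamond on $\chi^+$ is false. We
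ask what the continuum function then says about the following weaker
principle.

\begin{definition}
Let $\lambda=\cf(\lambda)>\aleph_0$ and $S\subseteq\lambda$.

\noindent
1) $\Phi_S$, the weak diamond on $S$, says: for every
$F:{}^{<\lambda}2\to2$ there is $g\in{}^\lambda2$ such that for every
$f\in{}^\lambda2$ the set $\{\delta\in S:F(f\rest\delta)=g(\delta)\}$ is
stationary.

\noindent
2) $\WD_\lambda=\{S\subseteq\lambda:\Phi_S\text{ fails}\}$.
\end{definition}

Let $\lambda=\chi^+$. If $2^\chi=2^\lambda$, then $\Phi_\lambda$ fails
(see \cite[\S2]{Ri}). If $2^\chi<2^\lambda$, then by Devlin and Shelah
\cite{DS} (see \cite[1.4]{Sh:638}) $\WD_\lambda$ is a proper normal
ideal. Their theorem does not say which sets belong to this ideal.

Shelah showed that with GCH the weak diamond may fail on a stationary,
co-stationary subset of $\omega_1$ \cite{Sh:64}. He also showed that
$2^{\aleph_1}<2^{\aleph_2}$ does not imply it on the ordinals of
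countable cofinality below $\omega_2$ \cite{Sh:208}. In the positive
direction, \cite{Sh:755} obtains it on all stationary sets of a suitable
cofinality, from bounds on the number of branches of small trees.

We find the dividing line, and show that beyond it the ideal is
arbitrary.

\begin{theorem}\label{main}
Let $\lambda=\chi^+$.

\noindent
1) Assume $\cf(2^\chi)=\lambda$ and
\begin{enumerate}
\item[$(*)_\chi$] $\cf([\rho]^{\le\chi},\subseteq)<2^\chi$ for every
cardinal $\rho<2^\chi$.
\end{enumerate}
Then $\Phi_S$ holds for every non-critical stationary
$S\subseteq\lambda$.

\noindent
2) Assume GCH, and that $\chi$ is regular or $\square_\chi$ holds. Let
$\nu<\mu$ be cardinals of cofinality $>\lambda$, and let $J$ be any
normal ideal on $\lambda$. Then in some cofinality preserving extension
$2^\chi=\nu$, $2^\lambda=\mu$, and $\WD_\lambda$ is generated by $J$ and
the non-stationary sets. The ground model sets in $\WD_\lambda$ are
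exactly those in $J$.

\noindent
3) Relative to a supercompact cardinal, it is consistent that $\chi$ is
strong limit of cofinality $\aleph_0$, $2^\chi<2^\lambda$, and the weak
diamond fails on $\{\delta<\lambda:\cf(\delta)=\aleph_0\}$.
\end{theorem}

In part (1), $(*)_\chi$ is automatic if $2^\chi\le\chi^{+\lambda}$ or if
$0^\#$ does not exist; see \ref{cov}. We always have
$\cf(2^\chi)\ge\lambda$. So, up to $(*)_\chi$, the values of the
continuum function which imply the weak diamond on non-critical sets are
exactly those with $\cf(2^\chi)=\chi^+$. Part (2) says that for the
other values the Devlin--Shelah theorem cannot be improved at all. Part
(3) answers negatively the weak diamond version of
\cite[Problem 1.4]{Sh:922}; for background see \cite[\S2]{Ri}.

These results complement \cite{Sh:922} and do not supersede it. They do
not decide its Problem 1.4 or Question 1.5, which concern $\diamondsuit$
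itself.

Part (1) adapts the elimination argument of \cite[2.5(2)]{Sh:922}. In
part (2), the use of conditions whose height is outside the set being
treated goes back to \cite{Sh:64}. The failure at $\aleph_2$ on
countable cofinality is the result of \cite{Sh:208} quoted above. We
know that paper only from the report in \cite[1.5(5)]{Sh:638}, so its
method may overlap with ours. What is claimed as new is the exact
realization of an arbitrary ideal, the singular strong limit case, and
the threshold $\cf(2^\chi)=\chi^+$.

\begin{question}
Can $(*)_\chi$ be dropped from \ref{main}(1)? Can $\chi=\aleph_\omega$
in \ref{main}(3)?
\end{question}

\begin{notation}
1) A normal ideal on $\lambda$ is proper, contains the non-stationary
sets, and is closed under diagonal unions.

\noindent
2) $\lh(t)$ is the length of the sequence $t$. Zero is not a limit
ordinal.

\noindent
3) In forcing, $q\le p$ means that $q$ is stronger.
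\end{notation}

\section{Weak diamond when $\cf(2^\chi)=\chi^+$}

\begin{observation}\label{cov}
Assume $\chi>\aleph_0$ and $\lambda=\chi^+=\cf(2^\chi)$. If
$2^\chi\le\chi^{+\lambda}$, or if $0^\#$ does not exist, then $(*)_\chi$
holds.
\end{observation}

\begin{proof}
If $2^\chi=\lambda$ this is trivial, so assume that $2^\chi$ is
singular. If $0^\#$ does not exist, Jensen's covering lemma gives
$\cf([\rho]^{\le\chi},\subseteq)\le\rho^+<2^\chi$.

If $2^\chi=\chi^{+\lambda}$, it suffices to consider
$\rho=\chi^{+\alpha}$ for limit $\alpha<\lambda$. By a theorem of Shelah
(see \cite[\S5]{AM}), $\cf([\rho]^{\le\chi},\subseteq)$ is the maximum
of the pcf of the set of regular cardinals in $(\chi,\rho)$. So it is
regular. It is at most $\rho^\chi=2^\chi$, hence smaller than $2^\chi$.
\end{proof}

The next claim gives \ref{main}(1). For $2^\chi=\lambda$ its first part
is equivalent to Shelah's theorem.

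\begin{claim}\label{zfc}
Assume $\lambda=\chi^+=\cf(2^\chi)$ and $(*)_\chi$, and let
$S\subseteq\lambda$ be stationary and non-critical. Put $Z={}^\chi2$.

\noindent
1) There are $\cP_\delta\subseteq{}^\delta Z$ of cardinality $<2^\chi$,
for $\delta\in S$, such that for every $f\in{}^\lambda Z$ the set
$\{\delta\in S:f\rest\delta\in\cP_\delta\}$ is stationary.

\noindent
2) $\Phi_S$ holds.
\end{claim}

\begin{proof}
\underline{Proof of part (1).}
We may assume that $S$ consists of limit ordinals. The set
${}^{<\lambda}Z$ has cardinality $2^\chi$. Write it as an increasing
union $\bigcup_{\delta<\lambda}\cT_\delta$ with $|\cT_\delta|<2^\chi$.
By $(*)_\chi$ there is a cofinal
$\cA_\delta\subseteq[\cT_\delta]^{\le\chi}$ of cardinality $<2^\chi$.
Write each $a\in\cA_\delta$ as an increasing union
$\bigcup_{j<\cf(\chi)}a_j$ with $|a_j|<\chi$. Let $\cU_\delta$ be the
family of all these sets $a_j$, so $|\cU_\delta|<2^\chi$.
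\begin{enumerate}
\item[$\circledast_1$] For every $f\in{}^\lambda Z$ there is a club
$E_f$ such that for each $\delta\in S\cap E_f$, some $u\in\cU_\delta$
satisfies $\sup\{\alpha<\delta:f\rest\alpha\in u\}=\delta$.
\end{enumerate}
Why? For club many $\delta$, the set $\{f\rest\alpha:\alpha<\delta\}$ is
included in $\cT_\delta$, hence in some $a\in\cA_\delta$. The function
$\alpha\mapsto\min\{j:f\rest\alpha\in a_j\}$ is bounded in $\cf(\chi)$
on a cofinal subset of $\delta$, because $\cf(\delta)\ne\cf(\chi)$.

Fix a bijection $\mathrm{cd}:{}^\chi Z\to Z$. Let
$\mathrm{cd}_\varepsilon:Z\to Z$, for $\varepsilon<\chi$, be the
coordinates of its inverse. For a sequence $t$ of members of $Z$ put
$t^\varepsilon=\mathrm{cd}_\varepsilon\circ t$.

Suppose that (1) fails. We choose $f_\varepsilon\in{}^\lambda Z$ and a
club $E_\varepsilon$ by induction on $\varepsilon<\chi$. At stage
$\varepsilon$, for $\delta\in S$ and $u\in\cU_\delta$ let
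\[
v^\varepsilon_{\delta,u}=\{t\in u:\lh(t)<\delta\text{ and }
t^\zeta\subseteq f_\zeta\text{ for all }\zeta<\varepsilon\}.
\]
Let $\cP^\varepsilon_\delta$ consist of those unions
$\bigcup\{t^\varepsilon:t\in v^\varepsilon_{\delta,u}\}$, for
$u\in\cU_\delta$, which belong to ${}^\delta Z$. As
$|\cP^\varepsilon_\delta|<2^\chi$, we can choose
$f_\varepsilon,E_\varepsilon$ such that
\begin{enumerate}
\item[$\circledast_2$]
$f_\varepsilon\rest\delta\notin\cP^\varepsilon_\delta$ for all
$\delta\in S\cap E_\varepsilon$.
\end{enumerate}

Let $f(\alpha)=\mathrm{cd}(\langle
f_\varepsilon(\alpha):\varepsilon<\chi\rangle)$. Choose $\delta\in S\cap
E_f\cap\bigcap_{\varepsilon<\chi}E_\varepsilon$, and $u$ as in
$\circledast_1$. The sets $v^\varepsilon_{\delta,u}$ decrease with
$\varepsilon$ and $|u|<\chi$. So
$v^{\varepsilon+1}_{\delta,u}=v^\varepsilon_{\delta,u}$ for some
$\varepsilon<\chi$, that is, $t^\varepsilon\subseteq f_\varepsilon$ for
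every $t\in v^\varepsilon_{\delta,u}$. Also
$f\rest\alpha\in v^\varepsilon_{\delta,u}$ for cofinally many
$\alpha<\delta$. Hence
$\bigcup\{t^\varepsilon:t\in v^\varepsilon_{\delta,u}\}
=f_\varepsilon\rest\delta$, contradicting $\circledast_2$.

\smallskip\noindent
\underline{Proof of part (2).}
Let $F:{}^{<\lambda}2\to2$. For $t\in{}^\delta Z$ and $i<\chi$ let
$t_{[i]}=\langle t(\alpha)(i):\alpha<\delta\rangle$. For $\delta\in S$
choose $\varrho_\delta\in{}^\chi2$ different from
$\langle1-F(t_{[i]}):i<\chi\rangle$ for every $t\in\cP_\delta$. Put
$g_i(\delta)=\varrho_\delta(i)$ for $\delta\in S$, and $g_i(\delta)=0$
elsewhere.

Suppose that no $g_i$ is as required for $F$. Then there are
$f_i\in{}^\lambda2$ and clubs $C_i$ with
$g_i(\delta)=1-F(f_i\rest\delta)$ for $\delta\in S\cap C_i$. Let
$f(\alpha)=\langle f_i(\alpha):i<\chi\rangle$. Any
$\delta\in S\cap\bigcap_{i<\chi}C_i$ with $f\rest\delta\in\cP_\delta$
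contradicts the choice of $\varrho_\delta$.
\end{proof}

\section{Consistent failure on a prescribed ideal}

We prove a general theorem which yields both \ref{main}(2) and
\ref{main}(3).

\begin{hypothesis}\label{hyp}
In the ground model $V$:
\begin{enumerate}
\item[$(a)$] $\aleph_0<\lambda=\lambda^{<\lambda}$ and
$2^\lambda=\lambda^+$;
\item[$(b)$] every $(<\lambda)$-closed forcing preserves all stationary
subsets of $\lambda$;
\item[$(c)$] $J$ is a normal ideal on $\lambda$;
\item[$(d)$] $\lambda<\nu<\mu$, $\nu^\lambda=\nu$ and
$\mu^\lambda=\mu$;
\item[$(e)$] $\bbC$ is a $\lambda$-c.c.\ forcing of cardinality
$\le\nu$, and for some $\sigma<\lambda$ it forces $2^\sigma\ge\nu$.
\end{enumerate}
\end{hypothesis}

\begin{remark}\label{ap}
Clause (b) holds if $\lambda=\chi^+$ and either $\chi^{<\chi}=\chi$ or
$\square_\chi$ holds. Indeed $\lambda$ then belongs to the
approachability ideal $I[\lambda]$. By Shelah \cite{Sh:108}, a
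stationary set in $I[\lambda]$ of ordinals of cofinality $\theta$ stays
stationary after any $(<\theta^+)$-closed forcing.
\end{remark}

In an extension of $V$, let $\bar J$ be the family of all
$A\subseteq\lambda$ such that $A\setminus B$ is non-stationary for some
$B\in J$.

\begin{theorem}\label{gen}
Assume \ref{hyp}. There is a $(<\lambda)$-closed $\lambda^+$-c.c.\
forcing $\bbP$ such that the following hold in every extension
$W=V[G][H]$ by $\bbP\times\bbC$.

\noindent
1) $2^\sigma=2^{<\lambda}=\nu$, $2^\lambda=\mu$ and $\bar J\cap V=J$.

\noindent
2) $\Phi_A$ fails for every $A\in\bar J$, with one colouring as a common
witness.

\noindent
3) If $A\subseteq\lambda$, $A\notin\bar J$ and
$F:{}^{<\lambda}2\to\lambda$, then there is $g\in{}^\lambda\lambda$ such
that $\{\delta\in A:F(f\rest\delta)=g(\delta)\}\notin\bar J$ for every
$f\in{}^\lambda2$.

\noindent
In particular $\WD_\lambda=\bar J$.
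\end{theorem}

The forcing $\bbP$ adds only $\lambda^+$ functions $F_\xi$. For each
$B\in J$, every one of the $\mu$ functions $g:\lambda\to\lambda$ will be
read on $B$ by some $F_\xi$ from the initial segments of a suitable
sequence. The forcing $\bbC$ then supplies enough subsets of $\sigma$ to
merge these functions into one colouring.

Let $\langle S_\xi:\xi<\lambda^+\rangle$ list $J$, each member appearing
$\lambda^+$ times. For $0<\eta<\lambda^+$ fix a surjection
$e_\eta:\lambda\to\eta$ and let
\[
B_\eta=\{\delta<\lambda:\delta\in S_{e_\eta(\alpha)}
\text{ for some }\alpha<\delta\}.
\]
By normality $B_\eta\in J$.

\begin{definition}\label{P}
1) \emph{Row $\xi$} is the set $\{\xi\}\times\mu$. A \emph{precondition}
is a function $p$ with $\dom(p)\subseteq\lambda^+\times\mu$ and
$|\dom(p)|<\lambda$, whose values are non-empty members of
${}^{<\lambda}\lambda$. We write $q\le p$, and say that $q$
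\emph{extends} $p$, when $\dom(p)\subseteq\dom(q)$ and
$p(s)\subseteq q(s)$ for all $s\in\dom(p)$. Let $p\rest\xi$ abbreviate
$p\rest(\xi\times\mu)$.

\noindent
2) By induction on $\xi\le\lambda^+$ we define $\bbP_\xi$ and, if
$\xi<\lambda^+$, $\bbP_\xi$-names $\dot g_s$ for $s$ in row $\xi$.

A precondition $p$ with $\dom(p)\subseteq\xi\times\mu$ is in $\bbP_\xi$
when for every $\zeta<\xi$ we have $p\rest\zeta\in\bbP_\zeta$, and for
any distinct $s,t\in\dom(p)$ in row $\zeta$:
\begin{enumerate}
\item[$(a)$] $p(s)$ and $p(t)$ are $\subseteq$-incomparable;
\item[$(b)$] if $\gamma\in S_\zeta$ is a limit ordinal and
$p(s)\rest\gamma=p(t)\rest\gamma$, then
$p\rest\zeta\Vdash_{\bbP_\zeta}\dot g_s(\gamma)=\dot g_t(\gamma)$.
\end{enumerate}
The names $\dot g_s$, for $s$ in row $\xi$, list all $\bbP_\xi$-names
for members of ${}^\lambda\lambda$ of the following form. For each
$\gamma<\lambda$ there is a maximal antichain $\cI_{s,\gamma}$ of
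$\bbP_\xi$ of cardinality $\le\lambda$, and each of its members is
assigned an ordinal $<\lambda$ as the value of $\dot g_s(\gamma)$. There
are at most $\mu^\lambda=\mu$ such names; repetitions are allowed.

\noindent
3) $\bbP=\bbP_{\lambda^+}$.
\end{definition}

\begin{observation}\label{basic}
1) If $p\in\bbP$, $r\in\bbP_\xi$ and $r\le p\rest\xi$, then replacing
$p\rest\xi$ by $r$ gives a condition. So $\bbP_\xi$ is a complete
subforcing of $\bbP$.

\noindent
2) Any value of a condition may be end-extended arbitrarily, and any
index may be added to its domain.

\noindent
3) The coordinatewise union of a directed set of fewer than $\lambda$
conditions is a condition, and is their greatest lower bound. So $\bbP$
is $(<\lambda)$-closed, and a generic filter is closed under such
unions.

\noindent
4) Let $r$ be a precondition satisfying \ref{P}(2)(a). Suppose that
whenever $s,t\in\dom(r)$ are distinct and in the same row $\zeta$,
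$\gamma\in S_\zeta$ is a limit ordinal and
$r(s)\rest\gamma=r(t)\rest\gamma$, the precondition $r$ extends members
of $\cI_{s,\gamma}$ and of $\cI_{t,\gamma}$ that are assigned the same
value. Then $r\in\bbP$.
\end{observation}

\begin{proof}
Each part follows by induction on the rows. In (2) and (3) we use that
end-extending two incomparable sequences does not change the place where
they first differ. To add an index $s$, give it the value
$\langle\beta\rangle$, where $\beta\ne p(t)(0)$ for all $t\in\dom(p)$.
For the last assertion of (3), note that the conditions which either
extend the union or are incompatible with a member of the given set are
dense.
\end{proof}

\begin{definition}
A condition $p$ is \emph{flat of height $\delta$} when $\delta<\lambda$
is a limit ordinal and for every $s\in\dom(p)$:
\begin{enumerate}
\item[$(a)$] $\lh(p(s))=\delta$;
\item[$(b)$] $p$ extends a member of $\cI_{s,\gamma}$ for every
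$\gamma<\delta$;
\item[$(c)$] $\delta\notin S_\zeta$, where $\zeta$ is the row of $s$.
\end{enumerate}
The member in (b) is unique. We denote its assigned value by
$g^p_s(\gamma)$, so $g^p_s\in{}^\delta\lambda$.
\end{definition}

\begin{claim}\label{flat}
1) Let $G\subseteq\bbP$ be generic and $0<\eta<(\lambda^+)^V$. In
$V[G]$, let $q_\alpha\in G\cap\bbP_\eta$ for $\alpha<\lambda$. Then
there is a club $E\in V[G]$ such that for every
$\delta\in E\setminus B_\eta$, some flat $p\in G$ of height $\delta$
extends $q_\alpha$ for all $\alpha<\delta$.

\noindent
2) Every member of $G$ has flat extensions in $G$ of arbitrarily large
height. So the flat conditions are dense.
\end{claim}

\begin{proof}
1) Using \ref{basic}, choose in $V[G]$ a decreasing sequence
$\langle p_\alpha:\alpha<\lambda\rangle$ in $G\cap\bbP_\eta$, taking
unions at limits, such that:
\begin{enumerate}
\item[$\circledast$] $p_{\alpha+1}\le q_\alpha$, and for every
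$s\in\dom(p_\alpha)$ we have $\lh(p_{\alpha+1}(s))>\alpha$ and
$p_{\alpha+1}$ extends a member of $\cI_{s,\gamma}$ for each
$\gamma\le\alpha$.
\end{enumerate}
Let $E$ be the club of limit $\delta$ such that for all $\alpha<\delta$,
every value of $p_\alpha$ has length $<\delta$ and every row meeting
$\dom(p_\alpha)$ belongs to $e_\eta[\delta]$. For
$\delta\in E\setminus B_\eta$ the condition $p_\delta$ is as required.

\noindent
2) Apply (1) to a constant sequence. The set $\lambda\setminus B_\eta$
is stationary in $V$ because $B_\eta\in J$. By \ref{hyp}(b) it is
stationary in $V[G]$.
\end{proof}

\begin{claim}\label{cc}
$\bbP$ satisfies the $\lambda^+$-c.c.
\end{claim}

\begin{proof}
By \ref{flat}(2) it suffices to consider $\lambda^+$ flat conditions. As
$\lambda^{<\lambda}=\lambda$, the $\Delta$-system lemma, applied to the
domains and to the sets of rows they meet, gives two of them, $p$ and
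$q$, such that:
\begin{enumerate}
\item[$\boxtimes_1$] they have the same height $\delta$ and agree on
$\dom(p)\cap\dom(q)$;
\item[$\boxtimes_2$] if row $\zeta$ meets both domains, then
\[
\{(p(s),g^p_s):s\in\dom(p)\text{ in row }\zeta\}
=\{(q(t),g^q_t):t\in\dom(q)\text{ in row }\zeta\}.
\]
\end{enumerate}
Choose pairwise distinct $\beta_s<\lambda$ for
$s\in\dom(p)\cup\dom(q)$, and let
$r(s)=(p\cup q)(s)^\frown\langle\beta_s\rangle$. Then $r$ extends $p$
and $q$, and its values are pairwise incomparable. We check that
$r\in\bbP$ by \ref{basic}(4).

Let $s\ne t$ be in row $\zeta$, let $\gamma\in S_\zeta$ be a limit
ordinal, and assume $r(s)\rest\gamma=r(t)\rest\gamma$. Then
$\gamma\le\delta$. Since $\delta\notin S_\zeta$, in fact
$\gamma<\delta$.

If $s,t\in\dom(p)$, then $g^p_s(\gamma)=g^p_t(\gamma)$ because $p$ is a
condition, and similarly for $q$. Otherwise we may assume
$s\in\dom(p)$ and $t\in\dom(q)$. By $\boxtimes_2$ there is
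$t'\in\dom(p)$ in row $\zeta$ with $(p(t'),g^p_{t'})=(q(t),g^q_t)$. Now
$p(s)\rest\gamma=p(t')\rest\gamma$, so whether or not $t'=s$ we get
$g^p_s(\gamma)=g^p_{t'}(\gamma)=g^q_t(\gamma)$.
\end{proof}

So $\bbP$ preserves cofinalities. In $V[G]$ put $g_s=\dot g_s[G]$ and
\[
x_s=\bigcup\{p(s):p\in G,\ s\in\dom(p)\}\in{}^\lambda\lambda.
\]

\begin{claim}\label{decode}
In $V[G]$ there are functions $F_\xi:{}^{<\lambda}\lambda\to\lambda$,
for $\xi<\lambda^+$, with the following property. For every $B\in J$ and
$g\in{}^\lambda\lambda$ there are $\xi<\lambda^+$ and
$x\in{}^\lambda\lambda$ such that $F_\xi(x\rest\delta)=g(\delta)$ for
all limit $\delta\in B$.
\end{claim}

\begin{proof}
For $s$ in row $\xi$ and limit $\delta\in S_\xi$ put
$F_\xi(x_s\rest\delta)=g_s(\delta)$. This is well defined by
\ref{P}(2)(b). Let $F_\xi$ be $0$ elsewhere.

By \ref{cc}, $g$ has a name made of $\lambda$ antichains of cardinality
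$\le\lambda$. They are included in $\bbP_\xi$ for all large enough
$\xi<\lambda^+$. Choose such a $\xi$ with $S_\xi=B$. Then $g=g_s$ for
some $s$ in row $\xi$, and $x=x_s$ is as required.
\end{proof}

\begin{proof}[Proof of \ref{gen}]
By Easton's lemma, $\bbC$ is $\lambda$-c.c.\ in $V[G]$, and $W$ has the
same sequences of ordinals of length $<\lambda$ as $V[H]$. In particular
$\bbP\times\bbC$ is $\lambda^+$-c.c. Every antichain of $\bbC$ in $V[G]$
has cardinality $<\lambda$, so it belongs to $V$.

For a sequence $\tau$ of antichains of $\bbC$, let $\tau[H]$ be the
binary sequence of the same length with $\tau[H](\alpha)=1$ iff
$\tau(\alpha)\cap H\ne\emptyset$. Every member of ${}^\lambda2$ in $W$
is $\tau[H]$ for some $\tau\in V[G]$. Let $\cN\in V$ be the set of all
such sequences $\tau$ of length $<\lambda$. Then $|\cN|\le\nu$.

\smallskip\noindent
\underline{Proof of part (1).}
The bound on $|\cN|$ and \ref{hyp}(e) give
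$2^\sigma=2^{<\lambda}=\nu$. The $x_s$ in any one row are pairwise
distinct, so $2^\lambda\ge\mu$. Counting names gives
$2^\lambda\le\mu^\lambda=\mu$.

If $A\in V$, $A\notin J$ and $B\in J$, then $A\setminus B$ is stationary
in $V$. It stays stationary in $V[G]$ by \ref{hyp}(b), and in $W$ by the
$\lambda$-c.c. Hence $\bar J\cap V=J$.

\smallskip\noindent
\underline{Proof of part (2).}
Let $\mathcal H$ be the set of functions
$h:\lambda\to[\bbC]^{<\lambda}$ in $V$. It has cardinality
$\le\nu^\lambda=\nu$. So in $W$ we can choose pairwise distinct
$\varrho_{\xi,h}\in{}^\sigma2$ for $\xi<\lambda^+$ and
$h\in\mathcal H$. Fix an injection
$\mathrm{pr}:\lambda\times\lambda\to\lambda\setminus\sigma$.

We define $F:{}^{<\lambda}2\to2$. Suppose that $y\in{}^\delta2$, that
$\delta>\sigma$ is closed under $\mathrm{pr}$, that
$y\rest\sigma=\varrho_{\xi,h}$, and that
\[
z=\{(\alpha,\beta)\in\delta\times\delta:y(\mathrm{pr}(\alpha,\beta))=1\}
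\]
belongs to $\dom(F_\xi)$. Then let $F(y)=1$ iff
$h(F_\xi(z))\cap H=\emptyset$. In all other cases let $F(y)=0$.

Let $B\in J$ and let $g\in{}^\lambda2$ in $W$, say $g=\tau[H]$ with
$\tau\in V[G]$. By \ref{cc} the range of $\tau$ is covered by a set in
$V$ of cardinality $\le\lambda$. So $\tau=h\circ g^*$ for some
$h\in\mathcal H$ and $g^*\in{}^\lambda\lambda\cap V[G]$. Take $\xi,x$
from \ref{decode} for $B$ and $g^*$.

Choose $f\in{}^\lambda2$ with $f\rest\sigma=\varrho_{\xi,h}$ and
$f(\mathrm{pr}(\alpha,\beta))=1$ iff $x(\alpha)=\beta$. Let
$\delta\in B$ be a limit ordinal above $\sigma$, closed under
$\mathrm{pr}$ and $x$. The set $z$ computed from $f\rest\delta$ is
$x\rest\delta$. Therefore $h(F_\xi(z))=\tau(\delta)$, and
$F(f\rest\delta)=1-g(\delta)$. So $F$ witnesses the failure of $\Phi_B$
for every $B\in J$, hence of $\Phi_A$ for every $A\in\bar J$.

\smallskip\noindent
\underline{Proof of part (3).}
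Fix $(\bbP\times\bbC)$-names $\dot A,\dot F$ for $A,F$. For
$\tau\in\cN$ choose in $V$ a maximal antichain
$\cK_\tau\subseteq\bbP\times\bbC$ whose members decide both the value
$\dot F(\tau[\dot H])$ and whether $\lh(\tau)\in\dot A$. Since
$|\cK_\tau|\le\lambda$, there is $D\subseteq\lambda^+\times\mu$ in $V$,
of cardinality $\le\nu$, such that:
\begin{enumerate}
\item[$\oplus_1$] $\dom(p)\subseteq D$ whenever $\tau\in\cN$ and
$(p,c)\in\cK_\tau$;
\item[$\oplus_2$] $\dom(w)\subseteq D$ whenever $s\in D$,
$\gamma<\lambda$ and $w\in\cI_{s,\gamma}$.
\end{enumerate}
As $\nu<\mu$, we can choose $s^*\in(\lambda^+\times\mu)\setminus D$. Fix
$\pi:\lambda\to\lambda$ in $V$ taking every value $\lambda$ times, and
let
\[
g(\delta)=\pi(x_{s^*}(\delta)).
\]

Suppose that $g$ is not as required. Then there are $f\in{}^\lambda2$,
$B\in J$ and a club $C$ such that $F(f\rest\delta)\ne g(\delta)$ for all
$\delta\in(A\cap C)\setminus B$. By the $\lambda$-c.c.\ we may assume
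$C\in V[G]$. Write $f=\bar\tau[H]$ with $\bar\tau\in V[G]$, and fix
$\bbP$-names $\dot C,\dot\tau$ for $C,\bar\tau$. Some
$(p^*,c^*)\in G\times H$ forces:
\begin{enumerate}
\item[$\oplus_3$] $\dot C$ is a club, and
$\dot F((\dot\tau\rest\delta)[\dot H])\ne\pi(\dot x_{s^*}(\delta))$ for
all $\delta\in(\dot A\cap\dot C)\setminus B$.
\end{enumerate}

In $V[G]$, for each $\alpha<\lambda$ choose $q_\alpha\in G$ extending
$p^*$, with $s^*\in\dom(q_\alpha)$, which decides $\dot\tau(\alpha)$ and
$\min(\dot C\setminus\alpha)$. As $\lambda^+$ is preserved, all
$q_\alpha$ belong to one $\bbP_\eta$ with $\eta<\lambda^+$. Let $E$ be
given by \ref{flat}(1). Since $A\notin\bar J$, there is a limit point
$\delta$ of $C$ in $(A\cap E)\setminus(B\cup B_\eta)$.

Let $p\in G$ be flat of height $\delta$ and extend all $q_\alpha$ with
$\alpha<\delta$. Put $\tau=\bar\tau\rest\delta\in\cN$. Then:
\begin{enumerate}
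\item[$\oplus_4$] $p\le p^*$, $s^*\in\dom(p)$, and $p$ forces that
$\dot\tau\rest\delta=\tau$ and that $\dot C\cap\delta$ is unbounded in
$\delta$.
\end{enumerate}
Take $(p',c')\in\cK_\tau\cap(G\times H)$. It forces $\delta\in\dot A$
and $\dot F(\tau[\dot H])=k$ for some $k<\lambda$. Choose $c\in H$
extending $c'$ and $c^*$. By \ref{flat}(2) choose a flat $r\in G$, of
height $\delta'>\delta$, extending $p$ and $p'$.

We now keep $r$ on $D$, and change it at level $\delta$ outside $D$. For
$s\in\dom(p)\setminus D$ choose pairwise distinct ordinals
$\beta_s\in\lambda\setminus\{r(t)(\delta):t\in\dom(r)\}$, with
$\pi(\beta_{s^*})=k$. Define $r'$ on $(\dom(r)\cap D)\cup\dom(p)$ by
\[
r'(s)=\begin{cases}
r(s)&\text{if }s\in D,\\
p(s)^\frown\langle\beta_s\rangle&\text{if }s\notin D.
\end{cases}
\]
Then $r'$ extends $p$, and by $\oplus_1$ it extends $p'$. Also
$r'(s)\rest\delta=r(s)\rest\delta$ for all $s\in\dom(r')$.
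\begin{enumerate}
\item[$\oplus_5$] $r'\in\bbP$.
\end{enumerate}
Why? For $s\in\dom(r')$ and $\gamma<\delta'$, let $w_{s,\gamma}$ be the
member of $\cI_{s,\gamma}$ which $r$ extends. If $s\in D$, then $r'$
extends $w_{s,\gamma}$ by $\oplus_2$. If $s\in\dom(p)$ and
$\gamma<\delta$, then $r'$ extends $w_{s,\gamma}$ because $p$ does.

Let $s\ne t$ be members of $\dom(r')$ in row $\zeta$. If both are in
$D$, then $r'(s),r'(t)$ are incomparable because $r$ is a condition.
Otherwise they are incomparable because they differ at $\delta$. Now let
$\gamma\in S_\zeta$ be a limit ordinal with
$r'(s)\rest\gamma=r'(t)\rest\gamma$.

\underline{Case 1}: $s,t\in D$. Then $\gamma<\delta'$.

\underline{Case 2}: one of $s,t$ is outside $D$. It belongs to
$\dom(p)$, so $\delta\notin S_\zeta$ by flatness. As $r'(s),r'(t)$
differ at $\delta$, we get $\gamma<\delta$.

In both cases $r'$ extends $w_{s,\gamma}$ and $w_{t,\gamma}$, and
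$r(s)\rest\gamma=r(t)\rest\gamma$. Since $r$ is a condition,
$w_{s,\gamma}$ and $w_{t,\gamma}$ are assigned the same value. So
$\oplus_5$ follows from \ref{basic}(4).

Finally, $(r',c)$ extends $(p^*,c^*)$ and $(p',c')$. With $\oplus_4$, it
forces $\delta\in(\dot A\cap\dot C)\setminus B$ and
\[
\dot F((\dot\tau\rest\delta)[\dot H])=k=\pi(\beta_{s^*})
=\pi(\dot x_{s^*}(\delta)).
\]
This contradicts $\oplus_3$.

For a colouring into $2$, replacing $g(\delta)$ by $\min\{g(\delta),1\}$
loses no correct guess. So (3) gives $\Phi_A$ for $A\notin\bar J$, and
with (2) we have $\WD_\lambda=\bar J$.
\end{proof}

\begin{proof}[Proof of \ref{main}(2)]
Let $\sigma=\chi$ if $\chi$ is regular, and $\sigma=\aleph_0$ otherwise.
Let $\bbC$ add $\nu$ Cohen subsets of $\sigma$. By GCH and \ref{ap},
Hypothesis \ref{hyp} holds, so \ref{gen} applies and
$2^\chi=2^{<\lambda}=\nu$. The forcing $\bbP$ preserves cofinalities and
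adds no sequences of length $<\lambda$. Hence $\bbC$ is the same Cohen
forcing in $V[G]$, and it too preserves cofinalities.
\end{proof}

\begin{proof}[Proof of \ref{main}(3)]
By Laver \cite{La}, we may assume that $\chi$ remains supercompact after
any $(<\chi)$-directed closed forcing, and that GCH holds from $\chi$
on. Let $\lambda=\chi^+$, $\nu=\chi^{++}$, $\mu=\chi^{+3}$ and
$\sigma=\chi$.

Let $\bbC$ first add $\nu$ Cohen subsets of $\chi$, and then force with
the Prikry forcing for a normal measure on $\chi$. This forcing is
$\lambda$-c.c., and we may take it to have cardinality $\nu$. Put
$T=\{\delta<\lambda:\cf^V(\delta)=\aleph_1\}$, and let $J$ be the ideal
of sets whose intersection with $T$ is non-stationary. Hypothesis
\ref{hyp} holds, so let $W$ be as in \ref{gen}.

In $V[H]$ the cardinal $\chi$ is strong limit of cofinality $\aleph_0$,
and no bounded subset of $\chi$ has been added. The same is true in $W$,
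which has the same sequences of ordinals of length $<\lambda$. In $W$ we
have $2^\chi=\chi^{++}<\chi^{+3}=2^\lambda$. The ordinals in $T$ still
have cofinality $\aleph_1$, so
$\{\delta<\lambda:\cf^W(\delta)=\aleph_0\}$ is included in
$\lambda\setminus T\in J$. By \ref{gen}(2) the weak diamond fails on it.
\end{proof}

\begin{thebibliography}{Sh:922}

\bibitem[AM]{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic},
in: Handbook of Set Theory, Springer, 2010.

\bibitem[DS]{DS} K. J. Devlin and S. Shelah, \emph{A weak version of
$\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel
J. Math. 29 (1978).

\bibitem[La]{La} R. Laver, \emph{Making the supercompactness of $\kappa$
indestructible under $\kappa$-directed closed forcing}, Israel J. Math.
29 (1978).

\bibitem[Ri]{Ri} A. Rinot, \emph{Jensen's diamond principle and its
relatives}, arXiv:0911.2151.

\bibitem[Sh:64]{Sh:64} S. Shelah, \emph{Whitehead groups may be not
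free, even assuming CH, I}, Israel J. Math. 28 (1977).

\bibitem[Sh:108]{Sh:108} S. Shelah, \emph{On successors of singular
cardinals}, in: Logic Colloquium '78, North-Holland, 1979.

\bibitem[Sh:208]{Sh:208} S. Shelah, \emph{More on the weak diamond},
Ann. Pure Appl. Logic 28 (1985).

\bibitem[Sh:638]{Sh:638} S. Shelah, \emph{More on weak diamond},
arXiv:math/9807180.

\bibitem[Sh:755]{Sh:755} S. Shelah, \emph{Weak diamond},
arXiv:math/0107207.

\bibitem[Sh:922]{Sh:922} S. Shelah, \emph{Diamonds}, Proc. Amer. Math.
Soc. 138 (2010); arXiv:0711.3030.

\end{thebibliography}

\end{document}
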